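\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Bs}{\mathcal{B}_7}
\newcommand{\Ct}{\mathcal{C}_3}
\newcommand{\Cf}{\mathcal{C}_4}
\newcommand{\D}{\mathcal{D}_2}
\newcommand{\E}{\mathcal{E}_2}
\newcommand{\K}{K_{1,2,2,2}}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Negami's planar cover conjecture and the graph $\D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Negami conjectured that a connected graph has a finite planar cover if and only if it embeds in the projective plane. Since 2001, four of the connected forbidden minors for the projective plane have remained undecided, namely $\K$, $\Bs$, $\Ct$ and $\D$. We decide the last of these by proving that $\D$ has no finite planar cover. This reduces the Hlin\v{e}n\'y--Thomas list of possible counterexamples from sixteen graphs to at most nine. The proof redistributes curvature along lanes of faces. The conjecture itself remains open.
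\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A graph $G$ is a \emph{cover} of a graph $K$ if there is a surjection $V(G)\rightarrow V(K)$ that maps the neighbours of each vertex bijectively to the neighbours of its image. The image of a vertex is its \emph{label}. Throughout, graphs are finite and simple. A graph embedded in the projective plane lifts to the sphere, so it has a planar cover, and Negami~\cite{NegamiSpherical} conjectured in 1988 that the converse holds for connected graphs. Work of Archdeacon, Fellows, Hlin\v{e}n\'y and Negami (see the survey~\cite{HlinenySurvey}) has shown that the conjecture is equivalent to the statement that $\K$, the octahedron together with an apex joined to all six of its vertices, has no planar cover.

The forbidden minors for the projective plane are known~\cite{GHW},\cite{ArchdeaconKuratowski}, and all but four of the connected ones have been shown to have no planar cover. The four exceptions are $\K$ and the graphs $\Bs$, $\Ct$, $\D$ obtained from it by replacing one, two or three triangles by vertices of degree~3. As far as we know, this list has not been shortened since Hlin\v{e}n\'y~\cite{HlinenyTwo} removed the graphs $\Cf$ and $\E$ in 2001. Recent progress has concerned planar covers of $\K$ with few sheets, or with extra structure~\cite{ANPfold},\cite{ANPthree}.

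The graph $\D$ has ten vertices $0,u_i,m_i,w_i$ ($1\leq i\leq 3$). Its eighteen edges are those of the hexagon and the triangle
\[ u_1m_3u_2m_1u_3m_2 \qquad\text{and}\qquad w_1w_2w_3, \]
the three \emph{spokes} $u_iw_i$, and the six edges $0m_i$, $0w_i$. Our main result is the following.

\begin{maintheorem}\label{thm:main}
The graph $\D$ has no finite planar cover.
\end{maintheorem}

No restriction is placed on the number of sheets or on the embedding. Combining Theorem~\ref{thm:main} with the results recalled in Section~\ref{sec:prior} gives:

\begin{maincorollary}\label{cor:minors}
Let $K$ be a connected graph that has a finite planar cover and does not embed in the projective plane. Then
\begin{itemize}
\item[(a)] $K$ has a minor isomorphic to $\K$, $\Bs$ or $\Ct$;
\item[(b)] $K$ is a planar expansion of one of at most nine explicitly known graphs.
\end{itemize}
\end{maincorollary}

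There is also a consequence for $\K$ itself. The eight triangles of the octahedron fall into two \emph{colour classes}, each consisting of four edge-disjoint triangles. In a cover, the preimage of a triangle is a union of cycles. We say that the triangle has a \emph{long lift} if one of these cycles has length greater than~3.

\begin{maincorollary}\label{cor:long}
In any finite planar cover of $\K$, at least two triangles in each colour class have a long lift.
\end{maincorollary}

The proof resembles a curvature argument of Chinyere and Williams~\cite{CW}. To prove that certain groups of Fibonacci type are hyperbolic, they locate the positively curved faces of a van Kampen diagram and place them in `lanes' of faces that carry enough negative curvature to compensate. The lanes for which this would fail are ruled out by their labels. We treat a planar cover as a labelled diagram and borrow their term. Our lanes are formed by the faces that lie along a lift of the hexagon or of the triangle. Passing to an innermost component is a standard device in the study of planar covers, and the closest earlier argument is Hlin\v{e}n\'y's discharging proof for $\E$ in~\cite{HlinenyTwo}. The new features are that lifts of the triangle may be long, and that the curvature is moved by different rules along the two kinds of lane.

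We do not settle Negami's conjecture. The argument uses all three vertices $u_i$, and we have not been able to extend it to $\Ct$, $\Bs$ or $\K$.

Section~\ref{sec:prior} recalls the results that we need and deduces Corollaries~\ref{cor:minors} and~\ref{cor:long} from Theorem~\ref{thm:main}. Section~\ref{sec:proof}, which is self-contained, proves Theorem~\ref{thm:main}.

\section{Earlier results and the deduction of the corollaries}\label{sec:prior}

We take the parts of $\K$ to be $\{0\}$ and $\{m_i,w_i\}$ ($1\leq i\leq 3$). One colour class then consists of the triangles
\[ w_1m_2m_3,\qquad w_2m_3m_1,\qquad w_3m_1m_2,\qquad w_1w_2w_3. \]
Replacing the first three by vertices $u_1,u_2,u_3$ of degree~3 gives $\D$. The related graphs are listed in Table~\ref{tab:family}.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|l|l|}\hline
\textbf{Graph} & \textbf{Octahedral triangles replaced} & \textbf{Planar cover}\\\hline
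$\K$ & none & unknown\\\hline
$\Bs$ & one & unknown\\\hline
$\Ct$ & two from a colour class & unknown\\\hline
$\Cf$ & two disjoint triangles & no \cite{HlinenyTwo}\\\hline
$\D$ & three from a colour class & no (Theorem~\ref{thm:main})\\\hline
$\E$ & a whole colour class & no \cite{HlinenyTwo}\\\hline
\end{tabular}
\end{center}
\caption{Forbidden minors for the projective plane obtained from $\K$.\label{tab:family}}
\end{table}

\subsection{Minors and $Y\Delta$-transformations}

A \emph{$Y\Delta$-transformation} deletes a vertex of degree~3 and joins its three neighbours pairwise.

\begin{theorem}[see \cite{HlinenySurvey}]\label{thm:closed}
The class of graphs that have a finite planar cover is closed under taking minors and under $Y\Delta$-transformations.
\end{theorem}

In the sequence $\E,\D,\Ct,\Bs,\K$, each graph is obtained from the previous one by a $Y\Delta$-transformation. Hence Theorem~\ref{thm:main} implies Hlin\v{e}n\'y's theorem for $\E$.

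\subsection{The possible counterexamples}

\begin{theorem}[{\cite{ArchdeaconTwo},\cite{Fellows},\cite{NegamiNoCover},\cite{HlinenyK44},\cite{HlinenyTwo}; see \cite{HT}}]\label{thm:four}
A connected graph that has a finite planar cover and does not embed in the projective plane has a minor isomorphic to $\K$, $\Bs$, $\Ct$ or $\D$.
\end{theorem}

A \emph{planar expansion} of a graph is formed by attaching planar graphs at single vertices, and by substituting connected planar graphs for edges or for vertices of degree~3, with the attachments on the outer face. A graph is a minor of each of its planar expansions.

\begin{theorem}[\cite{HT}]\label{thm:sixteen}
There is an explicit list of sixteen graphs such that every connected graph that has a finite planar cover and does not embed in the projective plane is a planar expansion of a graph in the list.
\end{theorem}

Seven of the sixteen graphs are $\D$ and extensions of it, and so have $\D$ as a minor.

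\begin{proof}[Proof of Corollary~\ref{cor:minors}]
By Theorems~\ref{thm:main} and~\ref{thm:closed}, the graph $K$ has no minor isomorphic to $\D$. Now (a) follows from Theorem~\ref{thm:four} and (b) from Theorem~\ref{thm:sixteen}.
\end{proof}

\subsection{Short cycles}

A cycle of $K$ is \emph{peripheral} if it has no chord and deleting its vertices leaves a connected graph.

\begin{lemma}[{\cite{ArchdeaconTwo}; see also \cite{ANPfold}}]\label{lem:short}
Let $G$ be a connected plane cover of $K$, and let $C$ be a peripheral cycle of $K$. Every cycle of $G$ that covers $C$ and has the same length as $C$ bounds a face.
\end{lemma}

\begin{proof}[Proof of Corollary~\ref{cor:long}]
Suppose that three triangles in one colour class have no long lift in a plane cover $G$ of $\K$. We may assume that $G$ is connected. These triangles are peripheral, so by Lemma~\ref{lem:short} each of their lifts bounds a face. Place a new vertex in each such face, join it to the three vertices of the face, and delete the three edges of the face. The result is a planar cover of $\D$, contrary to Theorem~\ref{thm:main}.
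\end{proof}

\subsection{Emulators}

If `bijectively' is weakened to `surjectively' in the definition of a cover, we obtain an \emph{emulator}. Both $\K$ and $\D$ have finite planar emulators~\cite{RY},\cite{CDHK}. A proof of Theorem~\ref{thm:main} must therefore use the fact that no label is repeated around a vertex. For the apex, this enters through Lemma~\ref{lem:blocks}(a) below.

\section{The proof of Theorem~\ref{thm:main}}\label{sec:proof}

Suppose for contradiction that $G$ is a finite plane cover of $\D$. We call a vertex of $G$ an \emph{apex}, a \emph{$u$-vertex}, an \emph{$m$-vertex} or a \emph{$w$-vertex} according to its label.

Among the components of the graph obtained from $G$ by deleting the apexes, choose an innermost one $X$, so that no other component lies in a bounded face of $X$. Then $X$ is a connected cover of $\D-0$, with $N$ sheets, say. It has $9N$ vertices and $12N$ edges, and so by Euler's formula it has $3N+2$ faces. From now on, faces and corners are those of $X$. The corners of a face are cyclically ordered by its boundary walk. This walk may pass through a vertex more than once, and we always count corners rather than vertices. A corner has the label of its vertex.

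\subsection{Marks, rails and rims}

Each $m$-vertex and each $w$-vertex is joined in $G$ to exactly one apex. We \emph{mark} the corner through which this edge leaves. For a bounded face $f$, let $k=k(f)$ be the number of apexes in $f$. By the choice of $X$, all six edges at such an apex end on the boundary of $f$. We call the six corresponding marked corners a \emph{block}.

A block is \emph{extreme} if its corners are consecutive among the marked corners of $f$. When $k\geq 2$, the \emph{span} of an extreme block is the arc of the boundary walk that runs from its first corner to its last and contains no other marked corner.

\begin{lemma}\label{lem:blocks}
Let $f$ be a bounded face.
\begin{itemize}
\item[(a)] The marked corners of $f$ are partitioned into $k$ blocks, and each block has exactly one corner with each of the labels $m_1,m_2,m_3,w_1,w_2,w_3$.
\item[(b)] If $k\geq 2$ then $f$ has two extreme blocks, and their spans are disjoint.
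\end{itemize}
\end{lemma}

\begin{proof}
Part (a) holds because $G$ is a cover. For (b), the stars of the apexes are disjoint in the disc $f$, so no two blocks interleave. Given a block $B$, every other block therefore lies in one of the arcs between consecutive corners of $B$. Among these other blocks, one that occupies a shortest subarc is extreme. Repeating the argument with this block in place of $B$ gives a second extreme block. Neither span contains an endpoint of the other, so the spans are disjoint.
\end{proof}

The preimages in $X$ of the hexagon and of the triangle are unions of disjoint cycles, which we call \emph{rails} and \emph{rims}, respectively. The remaining edges of $X$ are \emph{spokes}, and each joins a vertex labelled $u_i$ to a vertex labelled $w_i$. A rim is \emph{facial} if it is the boundary of a bounded face. A $w$-vertex has three corners, and the two that are incident with its spoke are its \emph{spoke corners}.

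If the boundary walk of a face $f$ contains no spoke then it is a rail or a rim, and we set $n=n(f)=0$. Otherwise the spokes cut the walk into $n=n(f)\geq 1$ \emph{rail segments} and $n$ \emph{rim segments}, which alternate. The two ends of a rim segment are spoke corners, so $f$ has $2n$ spoke corners. A rail segment runs from a $u$-vertex to a $u$-vertex, and its \emph{length} is its number of $m$-corners. Those $m$-corners other than the first and the last are \emph{interior}.

The next lemma records how labels occur along a rail.

\begin{lemma}\label{lem:labels}
Let $\{x,y,z\}=\{1,2,3\}$ and let $\Sigma$ be a rail segment.
\begin{itemize}
\item[(a)] Suppose that $\Sigma$ has an end labelled $u_x$. Reading from this end, the first $m$-corner is labelled $m_y$ or $m_z$, and the second, if it exists, is labelled $m_x$.
\item[(b)] Suppose that the ends of $\Sigma$ are labelled $u_y$ and $u_z$. Then either $\Sigma$ has length~1 and its $m$-corner is labelled $m_x$; or it has length~2 and has no corner labelled $m_x$; or it has length at least~4 and has interior corners labelled $m_y$ and $m_z$.
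\end{itemize}
\end{lemma}

\begin{proof}
The labels along a rail repeat the word $u_xm_zu_ym_xu_zm_y$ or its reverse. This gives (a). In (b) the length is not divisible by~3. Reading from $u_y$, the $m$-corners are labelled $m_x$ in length~1, they are labelled $m_z,m_y$ in length~2, and they are labelled $m_x,m_y,m_z,m_x$ in length~4. In length at least~5 there are three consecutive interior corners, and these carry all three labels.
\end{proof}

\subsection{Curvature}

To motivate the definition, suppose first that we gave weight~1 to each rail segment and weight~2 to each rim segment, and defined the curvature of a face to be 3 minus its weight. A face would then have curvature $3-3n$, so the positively curved faces would be exactly those bounded by a rail or a rim. Call the family of faces lying along a given rail or rim its \emph{lane}. The following rules move weight within each lane, leaving the total for that lane unchanged. In this way the positively curved faces are compensated by the other faces of their lanes.

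\begin{defn}\label{def:weights}
We assign weights to corners as follows. Any corner not mentioned has weight~0.
\begin{itemize}
\item[(a)] Let $v$ be an $m$-vertex. If the spokes at the two neighbours of $v$ leave its rail on opposite sides, then both corners at $v$ have weight $1/2$. Otherwise the unmarked corner at $v$ has weight~1.
\item[(b)] At a $w$-vertex on a facial rim, the two unmarked corners have weight~1.
\item[(c)] At a $w$-vertex on any other rim, the two spoke corners have weight~1.
\end{itemize}
The \emph{weight} $\omega(f)$ of a face is the sum of the weights of its corners, and its \emph{curvature} is $\kappa(f)=3-\omega(f)$.
\end{defn}

Each of the $3N$ $m$-vertices contributes 1 to the total weight, and each of the $3N$ $w$-vertices contributes~2. Therefore
\begin{equation}\label{eq:total}
\sum_f \kappa(f)=3(3N+2)-9N=6.
\end{equation}
We shall show that every bounded face has weight at least~3.

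\begin{defn}
A rail segment is \emph{light} if it has length~1 and its $m$-corner is marked, and it is \emph{heavy} otherwise. A corner is \emph{spare} if it is an unmarked spoke corner or an unmarked interior corner of a rail segment. We write $h=h(f)$ and $s=s(f)$ for the numbers of heavy segments and of spare corners of a face $f$.
\end{defn}

\begin{lemma}\label{lem:weight}
If $f$ is a bounded face with $n\geq 1$ then $\omega(f)\geq h+s$ and $s\geq 2n-3k$.
\end{lemma}

\begin{proof}
An unmarked spoke corner has weight~1, by Definition~\ref{def:weights}(b) or (c).

Consider a heavy segment $\Sigma$. The spokes at its ends leave the rail on the side containing $f$, and the spokes at its other $u$-vertices leave on the opposite side. If $\Sigma$ has length~1 then its $m$-corner is unmarked and has weight~1. If $\Sigma$ has length at least~2 then its first and last $m$-corners have weight $1/2$ each, and each of its unmarked interior corners has weight~1. In both cases the weight of $\Sigma$ is 1 more than its number of spare corners. This proves the first inequality.

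The second holds because at most $3k$ of the $2n$ spoke corners are marked, by Lemma~\ref{lem:blocks}(a).
\end{proof}

\begin{lemma}\label{lem:easy}
Let $f$ be a bounded face. Then $\omega(f)\geq 3$ in each of the following cases:
\begin{itemize}
\item[(a)] $n=0$;
\item[(b)] $n\geq 1$ and $h=0$;
\item[(c)] some rim segment of $f$ lies on a rim that is not facial.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The face has either no $w$-corner or no $m$-corner, so $k=0$ and none of its corners is marked. If $f$ is bounded by a rail then all spokes leave that rail on the same side, so each $m$-corner of $f$ has weight~1. If $f$ is bounded by a rim then that rim is facial, so each corner of $f$ has weight~1. In either case there are at least three such corners.

(b) The face has exactly $n$ $m$-corners and all of them are marked. Hence $n=3k$, so $k\geq 1$ and $\omega(f)\geq 2n-3k=3k\geq 3$.

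(c) The ends of that rim segment have total weight~2. By (b) we may assume that $f$ has a heavy segment, and this has weight at least~1.
\end{proof}

We call a bounded face \emph{critical} if it is not covered by Lemma~\ref{lem:easy}. Thus a critical face has $h\geq 1$, and all of its rim segments lie on facial rims. At a vertex of a facial rim, the corner that is not a spoke corner belongs to the face bounded by the rim. Hence every rim segment of a critical face is a single edge. The $w$-corners of a critical face are therefore precisely its $2n$ spoke corners, and they occur in adjacent pairs separated by rail segments. Exactly $3k$ of them are marked, so $2n\geq 3k$.

\subsection{Critical faces containing at most one apex}

\begin{lemma}\label{lem:oneapex}
If $f$ is critical and $k\leq 1$ then $h+s\geq 3$.
\end{lemma}

\begin{proof}
If $k=0$ then $s\geq 2n\geq 2$ and $h\geq 1$. Suppose that $k=1$, so that $n\geq 2$. If $n\geq 3$ then $s\geq 2n-3\geq 3$. If $n=2$ then one spoke corner is spare, so the result holds when $h=2$.

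It remains to consider a face with one heavy segment $\Sigma$ and one light segment $\Sigma'$. Let the ends of $\Sigma'$ be labelled $u_y,u_z$, so that its marked corner is labelled $m_x$, where $\{x,y,z\}=\{1,2,3\}$. The spoke corners next to $\Sigma'$ are labelled $w_y$ and $w_z$. The marked corner labelled $w_x$ is therefore next to $\Sigma$, and so $\Sigma$ has an end labelled $u_x$.

The marked corners labelled $m_y$ and $m_z$ both lie on $\Sigma$. By Lemma~\ref{lem:labels}(a), the segment $\Sigma$ has length at least~3 and its second $m$-corner from that end is labelled $m_x$. This corner is interior. It is unmarked, because the only marked corner labelled $m_x$ lies on $\Sigma'$. Hence it is a second spare corner, and $h+s\geq 3$.
\end{proof}

\subsection{Critical faces containing several apexes}

We first describe the extreme blocks that fail to supply a spare corner.

\begin{lemma}\label{lem:extreme}
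Let $f$ be a critical face with $k\geq 2$, and let $B$ be an extreme block whose span contains no spare corner. Then the span contains the whole of some heavy segment $\Sigma'$, and one of the following holds:
\begin{itemize}
\item[(a)] all three $m$-corners of $B$ lie on $\Sigma'$;
\item[(b)] some $m$-corner of $B$ lies on a heavy segment other than $\Sigma'$.
\end{itemize}
\end{lemma}

\begin{proof}
Note that $n\geq 3$, since $2n\geq 3k\geq 6$. Every $w$-corner in the span is marked, so the span contains exactly three $w$-corners, and these are consecutive among the $w$-corners of $f$. They consist of one adjacent pair and one member of the next pair. The span stops at the latter, since it does not contain its partner.

Thus, read in a suitable direction, the span consists of
\begin{itemize}
\item a final portion, possibly empty, of a rail segment $\Sigma$;
\item two adjacent corners labelled $w_x,w_y$;
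\item a whole rail segment $\Sigma'\neq\Sigma$;
\item a corner labelled $w_z$.
\end{itemize}
Here $\{x,y,z\}=\{1,2,3\}$, the segment $\Sigma$ ends at a vertex labelled $u_x$, and the ends of $\Sigma'$ are labelled $u_y,u_z$. Let $c$ be the corner of $B$ labelled $m_x$.

Suppose that $c$ lies on $\Sigma$. By Lemma~\ref{lem:labels}(a), the segment $\Sigma$ has length at least~2, so it is heavy. If $\Sigma'$ were light then, by Lemma~\ref{lem:labels}(b), the span would contain a second marked corner labelled $m_x$. Hence $\Sigma'$ is heavy, and (b) holds.

Now suppose that $c$ lies on $\Sigma'$. By Lemma~\ref{lem:labels}(b), the length of $\Sigma'$ is 1 or at least~4.

If the length is~1, then the corners of $B$ labelled $m_y$ and $m_z$ both lie on $\Sigma$. By Lemma~\ref{lem:labels}(a), the span then contains the three $m$-corners of $\Sigma$ nearest to its end $u_x$. The middle one of these is interior and is labelled $m_x$. It is different from $c$, so it is unmarked and hence spare, a contradiction.

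Therefore $\Sigma'$ has length at least~4. It is heavy, and it has interior corners labelled $m_y$ and $m_z$. These are not spare, so they are marked and belong to $B$. Thus (a) holds.
\end{proof}

\begin{lemma}\label{lem:several}
If $f$ is critical and $k\geq 2$ then $h+s\geq 3$.
\end{lemma}

\begin{proof}
We may assume that $h=1$ or $h=2$. By Lemma~\ref{lem:blocks}(b) there are extreme blocks $B_1,B_2$ with disjoint spans.

Suppose that $h=1$. If both spans contain a spare corner then $s\geq 2$. Otherwise Lemma~\ref{lem:extreme} applies to one of the blocks, and case (a) holds since there is only one heavy segment. This segment lies in the span of the block, so it has exactly three marked corners. Each of the other $n-1$ rail segments is light and has one marked corner. Counting marked $m$-corners gives $3k=3+(n-1)$, and hence
\[ s\geq 2n-3k=3k-4\geq 2. \]

Suppose that $h=2$, and assume for contradiction that $s=0$. Then Lemma~\ref{lem:extreme} applies to both blocks, so each span contains one of the two heavy segments. Since the spans are disjoint, neither block meets the heavy segment in the span of the other. Hence case (a) holds for both blocks, and counting marked $m$-corners gives $3k=6+(n-2)$. Since no spoke corner is spare, we also have $3k=2n$. Therefore $n=4$ and $3k=8$, which is impossible.
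\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:weight}, \ref{lem:easy}, \ref{lem:oneapex} and~\ref{lem:several}, every bounded face of $X$ has weight at least~3, and so has curvature at most~0. Weights are non-negative, so the unbounded face has curvature at most~3. The total curvature is therefore at most~3, contrary to~\eqref{eq:total}.
\end{proof}

We finish with an example showing that the bound on the weight of a face cannot be improved by any choice of rules.

\begin{example}
Attach discs to $\D-0$ along the three closed walks
\begin{gather*}
w_1w_2w_3,\qquad w_1u_1m_3u_2m_1u_3w_3,\\
w_1w_2u_2m_1u_3m_2u_1m_3u_2w_2w_3u_3m_2u_1.
\end{gather*}
The result is a closed surface of Euler characteristic~0. Place the apex in the third face, and join it to the last corner labelled $m_2$ and to one corner with each of the other five labels. This embeds $\D$ in the surface. The total weight is~9, and Definition~\ref{def:weights} gives each of the three faces weight exactly~3.
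\end{example}

\end{document}
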